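# Obtaining non-periodic quantum projective spaces from twisted torus weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum projective space can be defined by a regular graded algebra, following Artin and Schelter, or by a regular $\mathbb Z$-algebra, following Bondal and Polishchuk. The two definitions give the same quantum planes. We show that they differ for $\mathbb P^3$, and for every projective space of higher odd dimension. Our examples are deformations of $q$-symmetric algebras along torus weights twisted by roots of unity. They are noetherian Koszul domains with the Hilbert function of a polynomial ring, but their categories of coherent sheaves do not come from any noetherian Artin–Schelter regular graded algebra.

## 1. Introduction

### 1.1. Two definitions of a quantum projective space

There are two standard ways to say what a non-commutative $\mathbb P^{n-1}$ is. The first asks for a homogeneous coordinate ring: an Artin–Schelter regular graded algebra $B$ with the Hilbert series of a polynomial ring in $n$ variables [AS, ATV]. The space is then the category $\operatorname{qgr}B$ of finitely generated graded modules modulo finite-dimensional ones [AZ].

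The second, due to Bondal and Polishchuk [BP], asks only for a sequence of objects $\mathcal O(j)$ that behave like the line bundles on $\mathbb P^{n-1}$. Their morphisms form a *$\mathbb Z$-algebra* $A=\bigoplus_{p\le p'}A_{p,p'}$, whose quadratic relations may depend on the position $p$. Such an $A$ comes from a graded algebra exactly when it is *1-periodic*, that is, isomorphic to its own shift by one position. The Serre functor guarantees only periodicity of order $n$. This raises a basic question:

> Does every quantum projective space in the sense of Bondal–Polishchuk have a regular homogeneous coordinate ring?

For $n=3$ the answer is yes, as a consequence of the classification in [BP]; see also [SV, VdB]. For all $n$, it is yes for formal deformations of the commutative $\mathbb P^{n-1}$, by work of Bondal [Bo]. Accordingly, classification results in higher dimension, such as [Py, MPS, BI], concern graded algebras. Regular $\mathbb Z$-algebras that are not 1-periodic are known in other settings. They include Van den Bergh's quadrics [VdB], which have cubic relations, and the algebras of Chan–Nyman [CN], for which $\dim A_{p,p+d}$ varies with $p$. These do not have the Hilbert function of a polynomial ring, and to our knowledge the question has remained open for $n\ge4$.

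We answer it in the negative, already for $n=4$.

### 1.2. Twisted weights

Our starting point is the method of Matviichuk, Pym and Schedler [MPS]. They begin with a $q$-symmetric algebra, defined by $x_ix_j=q_{ij}x_jx_i$. They list the torus weights that carry first-order deformations, and control the obstructions through their weights. Their $q$ is generic and their deformations are graded algebras.

We run this method for $\mathbb Z$-algebras, at special values of $q$. A deformation of weight $\theta$ may now have a coefficient $\zeta^p$ that depends on the position. One such factor can be absorbed by a torus element. However, a linear relation among several weights produces a root of unity, the *monodromy*, which no torus element can absorb. We find configurations of weights that have nontrivial monodromy and are unobstructed.

### 1.3. Main result

Regularity is defined in §2.1. It includes the Koszul, Gorenstein and noetherian properties. The *period* of $A$ is the least $d>0$ such that $A$ is isomorphic to its shift by $d$.

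**Theorem A** (see Corollary 4.3 and Propositions 5.1 and 5.2). *For every even $n\ge4$ there is a regular $\mathbb Z$-algebra of dimension $n$ and period $2$. For $n=4$ there is also one of period $4$. Each is a domain, and belongs to a flat family containing a $q$-symmetric algebra.*

Thus every period allowed by the Serre functor occurs for $\mathbb P^3$. The phenomenon also survives deformation.

**Theorem B** (see Proposition 5.3). *In any flat family of quadratic $\mathbb Z$-algebras containing one of our examples of period $2$, no member in some Zariski neighbourhood of that example is 1-periodic.*

### 1.4. An example

Write $[a,b]=ab-ba$ and $\{a,b\}=ab+ba$. Take four generators, with the following relations at position $p$:
$$
x_1x_2=2\,x_2x_1,\qquad x_1y_2=-\tfrac12\,y_2x_1,\qquad y_1x_2=\tfrac12\,x_2y_1,\qquad y_1y_2=-2\,y_2y_1,
$$
$$
[y_1,x_1]=3\{x_2,y_2\},\qquad [y_2,x_2]=(-1)^p\,3\{x_1,y_1\}.
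$$
This is a quantum $\mathbb P^3$ of period $2$. The sign $(-1)^p$ is needed for flatness. Without it, the last two relations would force $x_1$ both to commute and to anticommute with $\{x_1,y_1\}$.

### 1.5. Application to homogeneous coordinate rings

The period is an invariant of the sequence $\mathcal O(j)$. A different sequence in the same category might conceivably come from a graded algebra. We rule this out.

**Theorem C** (see Theorem 6.4). *Let $A$ be one of the examples of Theorem A. Then $\operatorname{qgr}A$ is not equivalent to $\operatorname{qgr}B$ for any noetherian connected graded Artin–Schelter regular algebra $B$.*

### 1.6. Scope

We work over $\mathbb C$, apart from the reductions in Section 4. We do not decide whether examples exist for odd $n\ge5$. Lemma 2.4 shows that our construction with monodromy $-1$ cannot work there.

## 2. $q$-symmetric $\mathbb Z$-algebras and their twisted weights

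### 2.1. Regular $\mathbb Z$-algebras

Let $V$ be a vector space with a basis of $n$ generators $x_i$. A sequence of subspaces $R_p\subset V\otimes V$, $p\in\mathbb Z$, defines a *quadratic $\mathbb Z$-algebra*
$$
A_{p,p+d}=V^{\otimes d}\Big/\sum_{j=0}^{d-2}V^{\otimes j}\otimes R_{p+j}\otimes V^{\otimes(d-j-2)},
$$
with products $A_{p,p'}\otimes A_{p',p''}\to A_{p,p''}$ given by concatenation. We call $R_p$ the *relations at position $p$*. A quadratic graded algebra corresponds to a constant sequence. We call $A$ a *domain* if products of composable nonzero elements are nonzero.

Let $P_p=\bigoplus_{p'}A_{p,p'}$ be the projective right module generated at position $p$, and let $S_p$ be its simple quotient. Then $\operatorname{Hom}(P_{p'},P_p)=A_{p,p'}$.

**Definition 2.1.** The $\mathbb Z$-algebra $A$ is *regular of dimension $n$* if the following conditions, and their analogues for left modules, hold for all $p$.

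1. $S_p$ has a projective resolution whose $j$th term is $P_{p+j}^{\oplus\binom nj}$.
2. $\operatorname{Ext}^j(S_p,P_{p'})$ is one-dimensional for $(j,p')=(n,p+n)$, and zero otherwise.
3. $P_p$ is noetherian.

Condition (1) implies that $\dim A_{p,p+d}=N(d)$ for $d\ge0$, where $N$ is the polynomial $N(d)=\binom{d+n-1}{n-1}$.

For subspaces $R,R'\subset V\otimes V$, write $R\simeq R'$ if $(f\otimes f')R=R'$ for some $f,f'\in GL(V)$. If $A$ is isomorphic to its shift by $d$, then $R_p\simeq R_{p+d}$ for all $p$.

### 2.2. Contributing weights

Let $q_{ij}$ be nonzero scalars with $q_{ii}=1$ and $q_{ij}q_{ji}=1$. The $q$-symmetric algebra $\mathsf A_q$ has relations $x_ix_j=q_{ij}x_jx_i$. Over any field, it is a domain and is regular of dimension $n$. Its Koszul resolution is graded by $\mathbb Z^n$.

Consider a weight $\theta=e_k+e_l-e_i-e_j$, where $i\ne j$ and $k,l\notin\{i,j\}$. We allow $k=l$.

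**Definition 2.2.** For $\zeta\in\mathbb C^\times$, put $\chi_h=\zeta\prod_s q_{hs}^{\theta_s}$. The pair $(\theta,\zeta)$ is *contributing* if $\chi_h=1$ for all $h\notin\{i,j\}$.

For $\zeta=1$ this is the Hochschild-contributing condition of [MPS]. For $\zeta$ a root of unity, it is an instance of the conditions in the Hochschild cohomology of skew group algebras over $\mathsf A_q$, computed in [NSW]. We need only the following elementary statement.

**Lemma 2.3.** *Replace one relation of $\mathsf A_q$, at each position $p$, by*
$$
x_ix_j-q_{ij}x_jx_i=\varepsilon\zeta^p\,x_kx_l .
$$
*This is flat over $\mathbb C[\varepsilon]/(\varepsilon^2)$ if and only if $(\theta,\zeta)$ is contributing. Linear combinations of such flat deformations are again flat to first order.*

*Proof.* By the diamond lemma [Be], it suffices to examine the overlaps involving $x_i$, $x_j$ and a third generator $x_h$. Put $r=x_ix_j-q_{ij}x_jx_i$. The undeformed relations give $x_hr=q_{hi}q_{hj}\,rx_h$. On the left side $r$ sits at position $p+1$, and on the right at position $p$. After substituting for $r$, the two sides differ by
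$$
\varepsilon\zeta^p(\zeta q_{hk}q_{hl}-q_{hi}q_{hj})\,x_kx_lx_h ,
$$
which vanishes exactly when $\chi_h=1$. Modulo $\varepsilon^2$, these differences depend linearly on the deformation. ∎

### 2.3. Monodromy

Let $(\theta_a,\zeta_a)$ be contributing pairs. The *monodromy* of an integer relation $\sum\nu_a\theta_a=0$ is the number $\mu=\prod\zeta_a^{\nu_a}$.

If every monodromy equals $1$, then some $s\in(\mathbb C^\times)^n$ satisfies $s^{\theta_a}=\zeta_a$ for all $a$. Rescaling the generators by $s$ then identifies the first-order deformation with its shift. So we must look for nontrivial monodromy, which is constrained as follows.

**Lemma 2.4.** *Every monodromy satisfies $\mu^n=1$.*

*Proof.* For a contributing pair, $\prod_h\chi_h^{\theta_h}=1$, because $\theta$ has sum zero and $q$ is alternating. Hence $\chi_i\chi_j=1$, and so $\prod_h\chi_h=1$. On the other hand, $\prod_a\chi_{a,h}^{\nu_a}=\mu$ for every $h$. Take the product over $h$. ∎

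## 3. Algebra deformations from twisted weights

### 3.1. Deforming along a star

Let $n=4$ and $\iota=\sqrt{-1}$. Let $A^\star_\varepsilon$ have generators $x_0,x_1,x_2,x_3$ and relations
$$
\begin{aligned}
x_jx_{j+1}&=\iota\,x_{j+1}x_j,\\
x_0x_j-x_jx_0&=\varepsilon\big(\iota^{-p}x_{j+1}^2+(-1)^px_{j+1}x_{j+2}\big)
\end{aligned}\tag{3.1}
$$
at position $p$. Here $j$ runs over $\{1,2,3\}$, and these three indices are read cyclically.

The deformation has weights $\alpha_j=2e_{j+1}-e_j-e_0$ and $\beta_j=e_{j+1}+e_{j+2}-e_j-e_0$. For $j=1$ and $h=2,3$, the products $\prod_sq_{hs}^{\theta_s}$ are
$$
q_{21}^{-1}=q_{32}^2q_{31}^{-1}=\iota\quad\text{for }\alpha_1,\qquad q_{23}q_{21}^{-1}=q_{32}q_{31}^{-1}=-1\quad\text{for }\beta_1.
$$
By cyclic symmetry, all the pairs $(\alpha_j,\iota^{-1})$ and $(\beta_j,-1)$ are contributing. The relation $\sum\alpha_j-\sum\beta_j=0$ has monodromy $-\iota$, of order $4$.

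**Proposition 3.1.** *For all $\varepsilon$ we have $\dim(A^\star_\varepsilon)_{p,p+d}=N(d)$.*

*Proof.* Order words degree-lexicographically, with $x_0$ the largest letter. The relations rewrite each descending pair of letters in terms of smaller words. The overlaps are words in three distinct letters, and they resolve modulo $\varepsilon^2$ by Lemma 2.3.

Every deformation weight has zeroth coordinate $-1$. A term of order $\varepsilon^2$ would therefore remove $x_0$ twice from a word containing it at most once. So no such term occurs, and the diamond lemma applies. ∎

For $\varepsilon\neq0$ these algebras are all isomorphic, by rescaling $x_0$.

### 3.2. Deforming along a cycle of pairs

Let $n=2m\ge4$. Take generators $x_a,y_a$ for $1\le a\le m$, with indices read cyclically, and choose $t_{ab}\in\mathbb C^\times$ for $a<b$. Let $A^\circ_{t,\varepsilon}$ have the binomial relations
$$
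x_ax_b=t_{ab}\,x_bx_a,\quad x_ay_b=-t_{ab}^{-1}y_bx_a,\quad y_ax_b=t_{ab}^{-1}x_by_a,\quad y_ay_b=-t_{ab}\,y_by_a\tag{3.2}
$$
for $a<b$, together with
$$
[y_a,x_a]=\kappa_a\{x_{a+1},y_{a+1}\},\qquad \kappa_1=\dots=\kappa_{m-1}=\varepsilon,\quad \kappa_m=(-1)^p\varepsilon .\tag{3.3}
$$

At $\varepsilon=0$ this is a $q$-symmetric algebra. In it, the generators $x_b,y_b$ commute with $x_ay_a$ for $a\le b$, and anticommute with it for $a>b$. So the weights in (3.3) are contributing, with $\zeta=1$ for $a<m$ and $\zeta=-1$ for $a=m$. They sum to zero, and this relation has monodromy $-1$.

Since the weights do not lie in an open half-space, the argument of Proposition 3.1 is unavailable. We prove unobstructedness using a model of twisted generalized Weyl type, in the sense of [Ba, MT].

**Proposition 3.2.** *If $\varepsilon^{2m}\ne1$, then $\dim(A^\circ_{t,\varepsilon})_{p,p+d}=N(d)$.*

*Proof.* Order the letters by $x_1<\dots<x_m<y_1<\dots<y_m$. The equations (3.3) can be solved for the words $y_ax_a$ in terms of the words $x_by_b$, since their determinant is $1-\prod\kappa_a\ne0$. Hence each descending pair is a combination of smaller words. The ordered monomials therefore span, and the dimension is at most $N(d)$.

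For the reverse inequality, let $\mathsf M$ be generated by commuting elements $g,w_1,\dots,w_m$ with $g^2=1$, and invertible elements $X_1,\dots,X_m$, subject to
$$
X_ag=-gX_a,\qquad X_aX_b=t_{ab}X_bX_a\ \ (a<b),\qquad
X_aw_b=\begin{cases}w_bX_a& b\le a,\\-w_bX_a&b>a.\end{cases}
$$
This is a twisted monoid algebra, with basis $g^\delta w^\beta X^\alpha$ for $\delta\in\{0,1\}$, $\beta\in\mathbb Z_{\ge0}^m$ and $\alpha\in\mathbb Z^m$. Within $\mathsf M$, set
$$
w_{m+1}=gw_1,\qquad u_a=w_a-\varepsilon w_{a+1},\qquad x_a=X_a,\qquad y_a=X_a^{-1}u_a .
$$
For $a<b$ we have $X_au_b=-u_bX_a$ and $X_bu_a=u_aX_b$. When $b=m$, the first identity uses $X_ag=-gX_a$. These identities give (3.2). Moreover,
$$
x_ay_a=w_a-\varepsilon w_{a+1},\qquad y_ax_a=w_a+\varepsilon w_{a+1}.
$$
Thus $\{x_a,y_a\}=2w_a$ and $[y_a,x_a]=2\varepsilon w_{a+1}$. This is (3.3), with $g$ in place of $(-1)^p$.

Put $E_p=\frac12(1+(-1)^pg)$. Then $E_pg=(-1)^pE_p$, and $E_pv=vE_{p+1}$ for each generator $v$. So sending a word to $E_p$ times that word defines a linear map $(A^\circ_{t,\varepsilon})_{p,p+d}\to\mathsf M$. Its image contains the elements
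$$
E_p\,w^\beta\prod_a v_a^{|\alpha_a|},\qquad 2|\beta|+\sum_a|\alpha_a|=d,
$$
where $v_a=x_a$ if $\alpha_a\ge0$ and $v_a=y_a$ otherwise. Each has the form $E_pw^\beta F_\alpha(w)X^\alpha$, with $F_\alpha$ a nonzero polynomial, so they are linearly independent. Their number is the coefficient of $z^d$ in
$$
\Big(\frac{1+z}{1-z}\Big)^m\frac1{(1-z^2)^m}=\frac1{(1-z)^n},
$$
which is $N(d)$. ∎

**Definition 3.3.** The parameters $(t,\varepsilon)$ are *admissible* if

- the $t_{ab}$ are multiplicatively independent, and
- some valuation ring of $\mathbb C$ contains the $t_{ab}$ as units and $\varepsilon$ as a nonzero non-unit.

Algebraically independent parameters are admissible. So are those of §1.4, by extending the $3$-adic valuation to $\mathbb C$. If $(t,\varepsilon)$ is admissible, then $\varepsilon$ is not a root of unity.

From now on, $A^\circ$ denotes $A^\circ_{t,\varepsilon}$ with admissible parameters, and $A^\star$ denotes $A^\star_\varepsilon$ with $\varepsilon\ne0$.

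## 4. Homological properties of the deformed algebras

### 4.1. Reduction to a $q$-symmetric algebra

**Definition 4.1.** A quadratic $\mathbb Z$-algebra $A$ has *toric reduction* if $\dim A_{p,p+d}=N(d)$ for all $p$ and $d\geq 0$, and the following holds. There is a valuation ring $\mathfrak o\subset\mathbb C$ such that $A$ has defining relations with coefficients in $\mathfrak o$ which reduce to those of a $q$-symmetric algebra over the residue field $k$.

Both $A^\circ$ and $A^\star$ have toric reduction. For $A^\star$, take any valuation ring with nonzero maximal ideal, and rescale $x_0$ so that $\varepsilon$ lies in that ideal.

Let $\mathcal A$ be the $\mathbb Z$-algebra over $\mathfrak o$ with these relations. By Nakayama's lemma, $\mathcal A_{p,p+d}$ is generated by $N(d)$ elements. It has rank $N(d)$, so it is free.

A subspace $I\subset A_{p,p'}$ meets $\mathcal A_{p,p'}$ in a direct summand, because finitely generated torsion-free $\mathfrak o$-modules are free. Hence $I$ has a reduction $\overline I$ of the same dimension. Submodules of $P_p$ reduce to submodules.

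### 4.2. Regularity

The next result is a lifting argument of the kind used in [ATV].

**Proposition 4.2.** *A $\mathbb Z$-algebra with toric reduction is a domain, and is regular of dimension $n$.*

*Proof.* Nonzero elements can be rescaled to have nonzero reduction, and $\mathsf A_q$ is a domain. So $A$ is a domain. A strictly increasing chain of submodules of $P_p$ reduces to a strictly increasing chain, since reduction preserves dimensions. So $P_p$ is noetherian.

Next we lift the Koszul resolution of $k$ to $\mathcal A$, starting from the module $\mathfrak o$ at position $p$. Suppose that the $j$th syzygy is finite free over $\mathfrak o$ at each position, and reduces to the $j$th syzygy of $k$. Lift the $\binom nj$ generators of the latter, which lie at position $p+j$. By Nakayama's lemma, the lifts generate. The resulting surjection from a projective module splits over $\mathfrak o$, so its kernel again has the stated properties. By induction we obtain condition (1) of Definition 2.1.

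Mapping this resolution into a projective module gives a complex of finite free $\mathfrak o$-modules. Its reduction has cohomology in at most one degree. By semicontinuity and constancy of the Euler characteristic, the cohomology over $\mathbb C$ has the same dimensions. This proves condition (2). The arguments for left modules are the same. ∎

**Corollary 4.3.** *The $\mathbb Z$-algebras $A^\star$ and $A^\circ$ are regular domains, of dimensions $4$ and $2m$ respectively.*

## 5. Periods of the deformed algebras

Monodromy obstructs only diagonal isomorphisms. To treat all isomorphisms, we use the zero schemes
$$
\Gamma_p=\{(\xi,\xi')\in\mathbb P(V^*)\times\mathbb P(V^*) : (\xi\otimes\xi')(R_p)=0\},
$$
as in [ATV]. For $q$-symmetric algebras, compare [BDL].

We will use one formula repeatedly. Suppose that $f(x_i)=d_ix_{\pi i}$ and $f'(x_i)=r_id_ix_{\pi i}$ for a permutation $\pi$. If $f\otimes f'$ sends the binomial relation between $x_i$ and $x_k$ to a multiple of the one between $x_{\pi i}$ and $x_{\pi k}$, then
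$$
q_{\pi i,\pi k}=q_{ik}\,r_i/r_k .\tag{5.1}
$$
In particular, $\pi$ preserves the product of the $q_{ik}$ around any oriented cycle of such relations.

### 5.1. The star has period four

**Proposition 5.1.** *For $A^\star$, we have $R_p\simeq R_{p'}$ if and only if $p\equiv p'\pmod 4$.*

*Proof.* Let $W=\operatorname{span}(x_1,x_2,x_3)$. Then $R_p\cap(W\otimes W)$ is spanned by the three binomial relations. Since $\iota^3\ne1$, their zero scheme in $\mathbb P(W^*)^2$ is the graph of an automorphism of the coordinate triangle. The automorphism fixes the vertices, and the graph is smooth away from them.

Let $(\xi,\xi')\in\Gamma_p$. If one of $\xi,\xi'$ vanishes on $W$, then so does the other, by (3.1). At this point the six relations have only three independent linear parts, so the tangent space has dimension $3$.

Otherwise $(\xi,\xi')$ restricts to a point of the graph. It cannot lie over a vertex, because of the terms $x_{j+1}^2$ in (3.1). Consider the side $\xi_3=\xi'_3=0$. The deformed relation with $j=3$ becomes $\iota^{-p}\xi'_1+(-1)^p\xi'_2=0$, which cuts out one reduced point. The remaining two relations form a linear system for $\xi_0,\xi'_0$, with determinant $\pm(\xi_1\xi_2'-\xi_2\xi_1')\ne0$. The other sides are symmetric. Hence the point vanishing on $W$ is the only non-reduced point of $\Gamma_p$.

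Now let $(f\otimes f')R_p=R_{p'}$. Both $f$ and $f'$ preserve $W$, and they permute its coordinate axes by the same permutation. By (5.1) this permutation is cyclic, since $\iota^3\ne\iota^{-3}$. Composing with a cyclic symmetry of (3.1), we may assume it is trivial. Then (5.1) shows that $r_1=r_2=r_3$. After rescaling $f'$, we have $f(x_j)=f'(x_j)=d_jx_j$ for $j=1,2,3$.

Write $f(x_0)\in d_0x_0+W$. The image of the $j$th deformed relation at position $p$ must be $d_0d_j$ times the $j$th deformed relation at position $p'$, modulo the binomials. The $W$-components of $f(x_0)$ and $f'(x_0)$ contribute only monomials containing $x_j$. Comparing the other monomials gives
$$
\iota^{-p}d_{j+1}^2=\iota^{-p'}d_0d_j,\qquad(-1)^pd_{j+1}d_{j+2}=(-1)^{p'}d_0d_j .
$$
Multiply each equation over $j$, and divide one product by the other. The result is $(-\iota)^p=(-\iota)^{p'}$. The converse is clear from (3.1). ∎

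### 5.2. The cycle has period two

**Proposition 5.2.** *For $A^\circ$, we have $R_p\simeq R_{p'}$ if and only if $p\equiv p'\pmod2$.*

*Proof.* Form a graph on the $n$ generators by joining those that lie in different pairs $\{x_a,y_a\}$. Its edges carry the scalars $q_{ik}$ of (3.2). Their product around a triangle has the form $\pm t_{ab}^{\pm1}t_{bc}^{\pm1}t_{ac}^{\pm1}\ne1$. For $a<b$, the oriented square $(x_a,x_b,y_a,y_b)$ has labels
$$
(t_{ab},\,t_{ab},\,-t_{ab},\,-t_{ab}),\tag{5.2}
$$
with product $t_{ab}^4\ne1$.

*Step 1: the zero locus.* Let $(\xi,\xi')\in\Gamma_p$, and let $\Sigma,\Sigma'$ be the supports of $\xi,\xi'$. The relations (3.3) imply:

$(*)$ if $\xi\otimes\xi'$ kills $x_b\otimes y_b$ and $y_b\otimes x_b$ for all $b\neq a$, then it also does so for $b=a$.

If $\Sigma\cup\Sigma'$ lies in one pair, then $(*)$ shows that $\Sigma=\Sigma'$ is a single vertex. Otherwise some $i\in\Sigma$ and $k\in\Sigma'$ are adjacent. Their binomial relation gives $i,k\in\Sigma\cap\Sigma'$. Every vertex is adjacent to $i$ or $k$, so the same reasoning gives $\Sigma=\Sigma'$.

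The ratios $\xi'_h/\xi_h$ now show that the labels multiply to $1$ around every cycle in $\Sigma$. So $\Sigma$ contains no triangle and none of the squares (5.2). It is therefore an edge, or a full pair together with one more vertex. The second case contradicts $(*)$.

Conversely, each edge gives a curve in $\Gamma_p$. Thus both projections of $\Gamma_p$ are the union of the coordinate lines indexed by the edges. These lines meet exactly at the coordinate points, and $\Gamma_p$ matches each coordinate point with itself.

*Step 2: the permutation.* Suppose that $(f\otimes f')R_p=R_{p'}$. By Step 1, $f$ and $f'$ permute the coordinate axes by a common automorphism $\pi$ of the graph. By (5.1) and multiplicative independence, $\pi$ acts on each oriented square (5.2) by a rotation.

If $m\ge3$, it follows that $\pi$ preserves each pair. It is then either the identity or the exchange of $x_a$ with $y_a$ for all $a$. The exchange reverses the sign of the product around $(x_1,x_2,x_3)$, so $\pi$ is the identity. If $m=2$, then $\pi$ is one of the four rotations of the square.

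*Step 3: the monodromy.* Let $\kappa_a$ and $\kappa'_a$ be the coefficients in (3.3) at positions $p$ and $p'$.

Suppose that $\pi$ is the identity, or that $m=2$ and $\pi$ is the half-turn. Then (5.1) and (5.2) give $r_{x_a}=r_{y_a}$. So $f\otimes f'$ multiplies $\{x_a,y_a\}$ by some scalar $c_a$, and multiplies $[y_a,x_a]$ by $\pm c_a$. The sign is $+$ for the identity and $-$ for the half-turn. Hence $\kappa'_a=\pm\kappa_ac_{a+1}/c_a$. In both cases $\prod\kappa'_a=\prod\kappa_a$, which says that $(-1)^{p'}=(-1)^p$.

Suppose instead that $m=2$ and $\pi$ is a quarter-turn. Then (5.1) and (5.2) give $r_{x_a}=-r_{y_a}$. So $f\otimes f'$ sends $[y_a,x_a]$ and $\{x_a,y_a\}$ to $\pm c_a\{x_{a+1},y_{a+1}\}$ and $\pm c_a[y_{a+1},x_{a+1}]$, respectively. Hence $\kappa'_a=\pm c_a/(\kappa_ac_{a+1})$. This gives $\varepsilon^4=\pm1$, contradicting admissibility.

The converse is clear from (3.3). ∎

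Together with Section 3 and Corollary 4.3, this proves Theorem A.

### 5.3. Persistence under deformation

Let $\mathrm{Gr}$ be the Grassmannian of $\binom n2$-dimensional subspaces of $V\otimes V$. Theorem B follows from the next result.

**Proposition 5.3.** *For $A^\circ$, the point $(R_0,R_1)\in\mathrm{Gr}\times\mathrm{Gr}$ has a Zariski neighbourhood in which every pair $(R,R')$ satisfies $R\not\simeq R'$.*

*Proof.* We show that the Plücker vector $\omega$ of $R_p$ has a closed orbit under $G=SL(V)\times SL(V)$. This suffices. Indeed, $R_0$ and $R_1$ are then polystable points with distinct orbits, so they have distinct images in the GIT quotient of $\mathrm{Gr}$. Having distinct images is an open condition on semistable pairs.

The torus $H$ acting by $x_a\mapsto s_ax_a$, $y_a\mapsto s_a^{-1}y_a$ on both factors fixes $\omega$. Its centralizer in $G$ is the diagonal torus. By Luna's criterion [Lu], if a reductive subgroup fixes a vector, then the $G$-orbit of that vector is closed exactly when its orbit under the centralizer is closed. So it suffices to show that $0$ lies in the relative interior of the weight polytope of $\omega$ for the diagonal torus.

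Each nonzero Plücker coordinate of $\omega$ is indexed by a subset of the $n(n-1)$ tensors $v\otimes v'$, with $v,v'$ distinct generators. Let $\Pi$ be the convex hull of the indicator vectors of these subsets. The weight polytope is a linear image of $\Pi$, and the point $(\frac12,\dots,\frac12)$ maps to $0$. We must show that this point lies in the relative interior of $\Pi$.

The polytope $\Pi$ is a product. Each binomial (3.2) contributes a segment, and our point is its midpoint. The relations (3.3) contribute a matroid base polytope. Up to taking complements, this is the base polytope of the $2m$ vectors $w_a\pm\kappa_aw_{a+1}$ in the space with basis $w_1,\dots,w_m$. By Edmonds' description of base polytopes by rank inequalities [Ed], it is enough to check that $|\Sigma|<2\operatorname{rank}\Sigma$ for each nonempty proper subset $\Sigma$ of these vectors.

Any choice of one vector for each $a$ is a basis, as $\varepsilon^{2m}\neq1$. So if $\Sigma$ involves $j$ values of $a$, then $\operatorname{rank}\Sigma\ge j$. This settles the case $|\Sigma|<2j$. If $|\Sigma|=2j$, then $j<m$, and the span of $\Sigma$ contains $w_a$ and $w_{a+1}$ for each $a$ involved. Hence $\operatorname{rank}\Sigma\ge j+1$. ∎

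## 6. Homogeneous coordinate rings

Throughout this section, $A$ has toric reduction and $n\ge4$. Let $\operatorname{qgr}A$ be the category of finitely generated right modules modulo finite-dimensional ones, and let $\mathcal O(j)$ be the image of $P_{-j}$. Equivalences are $\mathbb C$-linear.

### 6.1. The Grothendieck group

Serre's computation of cohomology holds in $\operatorname{qgr}A$, as in [AZ, Theorem 8.1]. Indeed,
$$
\operatorname{Ext}^j_{\operatorname{qgr}}(P_p,P_{p'})=\varinjlim_e\operatorname{Ext}^j((P_p)_{\ge e},P_{p'}).
$$
By Definition 2.1(2) and induction on length, $\operatorname{Ext}^j(P_p/(P_p)_{\ge e},P_{p'})$ vanishes for $j\ne n$. For $j=n$ and large $e$, it has dimension $\dim A_{p,p'-n}$. Therefore
$$
\operatorname{Hom}(\mathcal O(i),\mathcal O(j))=A_{-j,-i},\qquad\dim\operatorname{Ext}^{n-1}(\mathcal O(i),\mathcal O(j))=\dim A_{-i,-j-n},
$$
and the other Ext groups vanish. In particular, the Euler form is $\chi(\mathcal O(i),\mathcal O(j))=N(j-i)$.

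Every finitely generated module has a finite resolution by finitely generated projectives. By Definition 2.1(1), $K_0(\operatorname{qgr}A)$ is thus generated by $n$ consecutive classes $[\mathcal O(j)]$. Their Hilbert polynomials $e\mapsto N(e+j)$ are linearly independent. So $K_0$ has rank $n$, and classes are determined by their Hilbert polynomials.

Let $T$ be the operator $h(e)\mapsto h(e+1)$ on $K_0$. It is unipotent with a single Jordan block. The form $\chi$ is nondegenerate, and
$$
\chi(u,v)=(-1)^{n-1}\chi(v,T^{-n}u).\tag{6.1}
$$
The *rank* of an object is $(n-1)!$ times the coefficient of $e^{n-1}$ in its Hilbert polynomial. It is preserved by $T$. Since $A$ is a domain, each nonzero subobject of $\mathcal O(j)$ has rank one.

### 6.2. Recognizing line bundles

**Lemma 6.1.** *A subobject of $\mathcal O(0)$ with the Hilbert polynomial of $\mathcal O(-c)$ is isomorphic to $\mathcal O(-c)$.*

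*Proof.* Represent it by a submodule $I\subset P_0$ which is saturated, meaning that $fV\subset I$ implies $f\in I$. Let $J\subset\mathsf A_q$ be the initial ideal of the reduction $\overline I$, for some monomial order. It is a monomial ideal with the same Hilbert function as $I$.

Write $J=x^\alpha J'$, where the monomials of $J'$ have no common factor. The Hilbert polynomial of $\mathsf A_q/J'$ has degree at most $n-3$. Comparing coefficients of $e^{n-2}$ gives $|\alpha|=c$, and then that Hilbert polynomial must vanish. So $J$ agrees with $F=x^\alpha\mathsf A_q$ in large degrees. We prove by descending induction that $J_e=F_e$ for all $e\ge c$.

Assume this in all degrees greater than $e$, where $e\ge c$. For a module $M$, let $C^\bullet(M)$ be the complex of maps from the resolution of $S_e$ to $M$. Its $j$th term is a sum of copies of $M_{e+j}$. Hence $C^{\ge1}(J)=C^{\ge1}(F)$. The full complex $C^\bullet(F)$ is exact, by Definition 2.1(2). So $C^{\ge1}(J)$ has cohomology only in degree one, of dimension $\dim F_e$.

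The complex $C^{\ge1}(\overline I)$ has a filtration by multidegree whose associated graded is $C^{\ge1}(J)$. It is also the reduction of an $\mathfrak o$-form of $C^{\ge1}(I)$, given by the lifted resolution in Proposition 4.2. By semicontinuity and the Euler characteristic, the space of $1$-cocycles of $C^\bullet(I)$ therefore has dimension $\dim F_e$.

Since $C^\bullet(P_0)$ is exact, these cocycles correspond bijectively to the elements $f\in A_{0,e}$ with $fV\subset I$. By saturation, these form $I_e$. Thus $\dim J_e=\dim F_e$. A monomial of $J_e$ becomes divisible by $x^\alpha$ after multiplication by any generator, so it is itself divisible by $x^\alpha$. Hence $J_e=F_e$.

In particular, there is a nonzero $f\in I_c$. The submodule $fA\cong P_c$ has the same Hilbert polynomial as $I$, so it has finite codimension in $I$. ∎

**Proposition 6.2.** *If an autoequivalence $\sigma$ of $\operatorname{qgr}A$ acts on $K_0$ by $T^d$, then $R_p\simeq R_{p+d}$ for all large $p$.*

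*Proof.* The functor $\sigma$ preserves ranks, so every nonzero subobject of $\sigma\mathcal O(0)$ has rank one. For all large $p$ there is a nonzero map $\mathcal O(-p)\to\sigma\mathcal O(0)$. It is injective, since otherwise its image would have rank zero.

Thus $\sigma^{-1}\mathcal O(-p)$ is a subobject of $\mathcal O(0)$ with the Hilbert polynomial of $\mathcal O(-p-d)$. By Lemma 6.1, it is isomorphic to $\mathcal O(-p-d)$. Consequently $\sigma^{-1}$ gives isomorphisms $A_{p,p'}\cong A_{p+d,p'+d}$ for all large $p\le p'$, compatible with multiplication. ∎

### 6.3. Non-existence of regular coordinate rings

Let $B$ be a noetherian connected graded Artin–Schelter regular algebra, of global dimension $\delta\ge2$ and Gorenstein parameter $\ell$. Its Hilbert series is $1/\varphi(z)$, for a polynomial $\varphi$ of degree $\ell$. Let $T_B$ be the action of the degree shift on $K_0(\operatorname{qgr}B)$. We use two standard facts.

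- $K_0(\operatorname{qgr}B)\cong\mathbb Z[z^{\pm1}]/(\varphi)$, with $T_B^{-1}$ acting by $z$ [MS].
- The Euler form satisfies $\chi(u,v)=(-1)^{\delta-1}\chi(v,T_B^{-\ell}u)$. This follows from [AZ, Theorem 8.1].

**Lemma 6.3.** *Any equivalence $\operatorname{qgr}B\simeq\operatorname{qgr}A$ identifies $T_B$ with $T$.*

*Proof.* Comparing the ranks of the Grothendieck groups gives $\ell=n$. Comparing the nondegenerate Euler forms, using (6.1), gives $T_B^n=\pm T^n$.

So $T_B$ commutes with $T^n$, which has a single Jordan block. Hence $T_B$ has a single eigenvalue. As $T_B$ is an automorphism of a lattice, this eigenvalue is $\pm1$, and so $\varphi=(1\mp z)^n$. The series $1/\varphi$ has nonnegative coefficients, which forces $\varphi=(1-z)^n$.

Thus $T_B$ is unipotent and $T_B^n=T^n$. Unipotent $n$th roots are unique in characteristic zero, so $T_B=T$. ∎

**Theorem 6.4.** *Neither $\operatorname{qgr}A^\star$ nor $\operatorname{qgr}A^\circ$ is equivalent to $\operatorname{qgr}B$ for any noetherian connected graded Artin–Schelter regular algebra $B$.*

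*Proof.* If $B$ has global dimension at most one, then $\operatorname{qgr}B$ is semisimple. The two given categories are not, since they have nonzero groups $\operatorname{Ext}^{n-1}$.

Otherwise, an equivalence transports the degree shift of $B$ to an autoequivalence of $\operatorname{qgr}A^\star$ or $\operatorname{qgr}A^\circ$. By Lemma 6.3, it acts on $K_0$ by $T$. Proposition 6.2 then gives $R_p\simeq R_{p+1}$ for large $p$. This contradicts Proposition 5.1 or Proposition 5.2. ∎
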